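\documentclass[a4paper,abstract=true]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}

\title{$\boldsymbol{L^p}$-Spectral theory of manifolds with exponential volume growth: a converse to Sturm's theorem}
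\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a complete Riemannian manifold with Ricci curvature bounded from below. By a theorem of Sturm, uniformly subexponential volume growth makes the $L^p$-spectrum of every uniformly equivalent metric independent of $p$. We prove the converse in a sharp form. After a generic bounded, uniformly continuous conformal change of the metric, the mean width of the $L^p$-spectrum equals $h\,|1/p-1/2|$ for all $p$, where $h$ is the exponential rate of volume growth. Without any change of the metric, the $L^1$-spectrum is not real if $\Ric\geq-(n-1)$ and $h>(n-1)/2$. This threshold is optimal for $n=3$.
\end{abstract}

\section{Introduction}

The subject of this paper is the $L^p$-spectrum $\sigma(\Delta_p)$, $p\in[1,\infty)$, of the Laplace-Beltrami operator on a connected Riemannian manifold $(M,g)$ of dimension $n\geq2$. We assume only that
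\begin{itemize}
\item[(i)] $M$ is complete,
\item[(ii)] $\Ric\geq-K$ for some $K\geq0$.
\end{itemize}
This class contains all complete locally symmetric spaces and all manifolds with cusps of rank one. We ask when the spectrum depends on $p$, and which geometric quantity this dependence measures.

The natural candidate is the exponential rate of volume growth
$$
h=\limsup_{r\to\infty}\frac1r\log\sup_{x\in M}\frac{\vol B(x,r)}{\vol B(x,1)}.
$$
If $h=0$, the volume is said to grow uniformly subexponentially. Sturm \cite{Sturm}, following work of Hempel and Voigt \cite{HV} on $\R^n$, showed that in this case the $L^p$-spectrum of every uniformly elliptic operator on $M$ is independent of $p$. For general $h$ there is the following upper bound, due to Taylor for bounded geometry and to Charalambous and Lu under (i) and (ii).

\begin{proposition}[cf. \cite{Taylor} and Theorem 1.1 in \cite{CL}]\label{taylor}
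For $p\in[1,\infty)$, the spectrum $\sigma(\Delta_p)$ is contained in the parabolic region
$$
P_p=\Big\{\zeta^2:\ \zeta\in\C,\ |\im\zeta|\leq h\,\Big|\frac1p-\frac12\Big|\Big\}.
$$
\end{proposition}

Results in the opposite direction have required much more than $h>0$. Sturm obtained $\sigma(\Delta_1)\neq\sigma(\Delta_2)$ when the volume density grows exponentially in every direction, which forces $\inf\sigma(\Delta_2)>0$. Parabolic regions inside the spectrum have been found where the geometry at infinity is explicit: for certain hyperbolic manifolds by Davies, Simon, and Taylor \cite{DST}, for symmetric spaces by Taylor \cite{Taylor}, for locally symmetric spaces of finite volume and manifolds with cusps by Weber \cite{Weber} and by Ji and Weber \cite{JW1,JW2}, and for conformally compact manifolds by Charalambous and Rowlett \cite{CR}. Weber concluded from his examples that the spectrum for $p\neq2$ should contain more geometric information than the $L^2$-spectrum. For the related question about convolution operators on groups see \cite{Barnes,Palma,SW} and the recent paper \cite{Omland}.

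A converse to Sturm's theorem cannot hold for each individual metric: the group Sol has $h>0$ and a $p$-independent spectrum (see Section \ref{sol}). In Section \ref{spectrum} we show that such metrics are exceptional on \emph{every} manifold satisfying (i) and (ii). Let $w_p(t)$ be the largest $y>0$ with $(t+iy)^2\in\sigma(\Delta_p)$, or zero if there is none. Proposition \ref{taylor} says that $w_p(t)\leq h|1/p-1/2|$. Theorem \ref{main} states that, after a generic bounded and uniformly continuous conformal change of $g$,
$$
\limsup_{R\to\infty}\frac1R\int_0^Rw_p(t)\,dt=h\,\Big|\frac1p-\frac12\Big|\qquad\text{for all }p\in[1,\infty).
$$
Here both sides refer to the new metric, which can be taken smooth and as close to $g$ as we wish in the uniform norm. Thus Sturm's condition is necessary as well as sufficient for his conclusion. Moreover, the parabola in Proposition \ref{taylor} is generically optimal, and a single $L^p$-spectrum with $p\neq2$ generically determines $h$. In Section \ref{large} we show that the metric need not be changed at all if $h$ is large compared with the curvature. That result also applies to locally symmetric spaces of non-compact type with arbitrary fundamental group.

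We do not construct approximate eigenfunctions. Instead we show that a narrow spectrum forces fast $L^p$-decay of the positive kernel of $(\Delta+\tau^2)^{-1}$ for large $\tau$. This step uses subharmonicity in the spectral parameter, as in the theory of Lyapunov exponents \cite{CS}, and the capacity criterion in \cite{Palma} is a discrete relative. We then bound the same kernel from below by the cost of a flow of mass, in the spirit of Donsker and Varadhan \cite{DV}. The flow is a stationary Schr\"odinger bridge (cf. \cite{Leonard}). Our estimate for its Hessian is modelled on the estimates of Gigli and Tamanini \cite{GT} for entropic interpolations. The decisive point is that the squared speed of the bridge, used as a conformal factor, makes the excess cost negligible.

\section{Preliminaries}

Distances $d$, balls $B(x,r)$, derivatives and integrals refer to $g$ unless a subscript indicates otherwise. We write $\Delta=-\dive\nabla$ and $V(x)=\vol B(x,1)$. By the Bishop-Gromov theorem, $\vol B(x,r)\leq C\e^{Cr}V(x)$, and for fixed $r$ the numbers $\vol B(x,r)$ and $V(x)$ are comparable uniformly in $x$.

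\subsection{Heat semigroup on $\boldsymbol{L^p}$-spaces}

Let $\cQ$ be the set of uniformly continuous functions $q$ on $M$ with $0<\inf q\leq\sup q<\infty$. It is an open subset of the Banach space of bounded uniformly continuous functions, and hence a Baire space.

For $q\in\cQ$ we consider the metric $qg$, with distance $d_q$ and balls $B_q(x,r)$. Put $\mu=q^{n/2-1}$. The Laplace-Beltrami operator $\Delta_q$ is the self-adjoint operator on $L^2(M,q\mu\,d\!\vol)$ associated with the form $\int\mu|\nabla u|^2$ on $W^{1,2}(M)$. The semigroup $\e^{-t\Delta_q}$ extends consistently to the spaces $L^p(M)$, $1\leq p<\infty$, and we denote the generators by $-\Delta_{q,p}$ (see \cite{Davies}). The set $\sigma(\Delta_{q,p})$ is invariant under complex conjugation, and it is the same for conjugate exponents. The $L^p$-norms of $g$ and $qg$ are equivalent.

By \cite{SC}, the heat kernel $k_t$ of $\Delta_q$ satisfies
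\begin{equation}\label{gauss}
\frac{C^{-1}\e^{-Cd(x,y)^2/t}}{\vol B(x,\sqrt t)}\leq k_t(x,y)\leq\frac{C\e^{-d(x,y)^2/(Ct)}}{\vol B(x,\sqrt t)},\qquad0<t\leq1.
\end{equation}
Consequently, for every $c>0$,
\begin{equation}\label{moment}
\sup_x\int k_t(x,y)\big(\e^{c\,d(x,y)}-1\big)\,dy\quad\text{is finite for $t\leq1$ and tends to $0$ as $t\to0$.}
\end{equation}
The operators $\cos(t\sqrt{\Delta_q})$ propagate supports with speed at most one with respect to $d_q$ (see \cite{CGT,Sikora}), and on $L^2(M)$ we have
\begin{equation}\label{wave}
(\Delta_q-\zeta^2)^{-1}=\frac i\zeta\int_0^\infty\e^{i\zeta t}\cos\big(t\sqrt{\Delta_q}\big)\,dt,\qquad\im\zeta>0.
\end{equation}

For $\tau>0$ and $x\in M$ we put
$$
u_x=(\Delta_q+\tau^2)^{-1}\one_{B_q(x,1)}=\int_0^\infty\e^{-\tau^2t}\,\e^{-t\Delta_q}\one_{B_q(x,1)}\,dt.
$$
By (\ref{gauss}), $\e^{-t\Delta_q}\one_{B_q(y,1)}\geq C^{-1}\one_{B_q(y',1)}$ whenever $d(y,y')\leq1$ and $1/2\leq t\leq1$. Iterating this along a geodesic gives
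\begin{equation}\label{crude}
C^{-1}\e^{-Cd(x,\cdot)}\leq u_x\leq\tau^{-2},
\end{equation}
where $C$ depends on $q$ and $\tau$ but not on $x$.

\subsection{Gradient estimates}

The heat semigroup of $g$ preserves constants and satisfies
\begin{equation}\label{BE}
|\nabla\e^{-s\Delta}f|^2\leq\e^{2Ks}\,\e^{-s\Delta}|\nabla f|^2,\qquad\|\nabla\e^{-s\Delta}f\|_\infty\leq C_s\|f\|_\infty,
\end{equation}
see \cite{BGL}. By \emph{cut-off functions} we mean compactly supported Lipschitz functions $0\leq\chi\leq1$ that increase to $1$ while $\|\nabla\chi\|_\infty\to0$. They exist because $M$ is complete. With their help and (\ref{moment}), the first inequality in (\ref{BE}) extends to locally Lipschitz functions of at most linear growth.

We call $q\in\cQ$ \emph{regular} if it is smooth and $\nabla q$ and $\Delta q$ are bounded. Regular functions are dense in $\cQ$. Indeed, for any $q\in\cQ$ the function $s^{-1}\int_s^{2s}\e^{-t\Delta}q\,dt$ is regular, and by (\ref{moment}) it converges uniformly to $q$ as $s\to0$.

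\begin{lemma}\label{LY}
Let $q$ be regular and $0<\eps<1$. For all sufficiently large $T$, the operator $H=\Delta+T^2q$ has the following property. If $v_0\geq0$ is bounded, compactly supported and not zero, then the smooth positive functions $f=\e^{-H}v_0$ and $u=H^{-1}f$ satisfy
$$
|\nabla\log u|^2+\frac fu\leq(1+\eps)T^2q.
$$
\end{lemma}

\begin{proof}
We use the inequality of Li and Yau \cite[Theorems 1.2 and 1.3]{LY}. It states that a positive solution $v$ of $(\partial_t+\Delta+U)v=0$ on $M\times(0,\infty)$ satisfies, for $\alpha>1$,
$$
\frac{|\nabla v|^2}{v^2}-\alpha\frac{\partial_tv}v-\alpha U\leq C(n,K,\alpha)\Big(1+\frac1t+\|\nabla U\|_\infty^{2/3}+\|\Delta U\|_\infty^{1/2}\Big).
$$
Take $U=T^2q$, $\alpha=1+\eps/2$ and $v=\e^{-tH}v_0$. Since $u=\int_1^\infty v\,dt$, the Cauchy-Schwarz inequality gives
$$
\frac{|\nabla u|^2}u\leq\int_1^\infty\frac{|\nabla v|^2}v\,dt\leq-\alpha f+\big(\alpha T^2q+CT^{4/3}\big)u.
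$$
The claim follows once $CT^{4/3}\leq\frac\eps2T^2\inf q$.
\end{proof}

\subsection{Volume growth and parabolic regions}

The growth rate of $qg$ is
$$
h(q)=\limsup_{r\to\infty}\frac1r\log\sup_x\frac{\vol B_q(x,r)}{V(x)}.
$$
If $q'\geq\lambda^2q$ with $\lambda>0$, then $h(q')\leq h(q)/\lambda$. Hence $q\mapsto h(q)$ is continuous on $\cQ$, and it vanishes either everywhere or nowhere. If $q'=q$ outside a compact set $Z$, then
\begin{equation}\label{compact}
|d_{q'}-d_q|\leq C\diam Z,
\end{equation}
where $C$ depends only on an upper bound for $q$ and $q'$. To see this, replace the part of a path between its first and last point in $Z$ by a minimizing $g$-geodesic. In particular, $h(q')=h(q)$ in this case.

We define
$$
W_p=h(q)\Big|\frac1p-\frac12\Big|,\qquad w_p(t)=\sup\Big(\{0\}\cup\big\{y>0:(t+iy)^2\in\sigma(\Delta_{q,p})\big\}\Big),\quad t\in\R.
$$
The metric $qg$ need not satisfy a curvature bound, so we recall why Proposition \ref{taylor} remains valid for it. The argument is that of \cite{CGT,Taylor}.

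\begin{lemma}\label{upper}
For $q\in\cQ$ and $p\in[1,\infty)$ we have $w_p\leq W_p$. The function $w_p$ is even and upper semicontinuous.
\end{lemma}

\begin{proof}
We may assume $p\leq2$. By (\ref{gauss}), the part of $k_1(\cdot,x)$ on $\{l\leq d_q(x,\cdot)<l+1\}$ has $L^2$-norm at most $CV(x)^{-1/2}\e^{-l^2/C}$. Finite propagation speed and the Cauchy-Schwarz inequality give, for $t\geq0$ and $\eps>0$,
$$
\big\|\cos\big(t\sqrt{\Delta_q}\big)k_1(\cdot,x)\big\|_1\leq C\sum_{l\geq0}\Big(\frac{\vol B_q(x,t+l+2)}{V(x)}\Big)^{1/2}\e^{-l^2/C}\leq C_\eps\e^{(h(q)/2+\eps)t}.
$$
By interpolation with $L^2$, the operator $\cos(t\sqrt{\Delta_q})\e^{-\Delta_q}$ has norm at most $C_\eps\e^{(W_p+\eps)t}$ on $L^p$. Let $z=\zeta^2$ with $\im\zeta>W_p$. By (\ref{wave}), the $L^2$-resolvent
$$
R_z=(\Delta_q-z)^{-1}=\int_0^1\e^{sz}\e^{-s\Delta_q}\,ds+\e^z(\Delta_q-z)^{-1}\e^{-\Delta_q}
$$
is bounded on $L^p$. The identities $R_z-R_{-1}=(1+z)R_zR_{-1}=(1+z)R_{-1}R_z$ extend to $L^p$ by density, and so $z\notin\sigma(\Delta_{q,p})$. The remaining assertions hold because the spectrum is closed and invariant under conjugation.
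\end{proof}

\section{$\boldsymbol{L^p}$-Spectrum}\label{spectrum}

We can now state the main result.

\begin{theorem}\label{main}
Let $(M,g)$ be a complete connected Riemannian manifold with Ricci curvature bounded from below.
\begin{itemize}
\item[\textup{(a)}] There is a dense $G_\delta$-set $\cG\subset\cQ$ such that for all $q\in\cG$ and all $p\in[1,\infty)$
$$
\limsup_{R\to\infty}\frac1R\int_0^Rw_p(t)\,dt=h(q)\Big|\frac1p-\frac12\Big|.
$$
The smooth functions in $\cG$ are dense in $\cQ$.
\item[\textup{(b)}] If the volume growth of $M$ is not uniformly subexponential and $p\neq2$, then $\sigma(\Delta_{q,p})\not\subset\R$ for all $q$ in an open and dense subset of $\cQ$.
\end{itemize}
\end{theorem}

By Lemma \ref{upper} and duality, we may assume in the proof that $h>0$ and $1\leq p<2$. We put $\theta=1/p-1/2$. For given $q$ and $\tau$, the proof compares two ways of deciding for which $\gamma>0$ the estimate
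\begin{equation}\label{decay}
\sup_{x\in M}V(x)^{-1/p}\big\|\e^{(\tau-\gamma)d_q(x,\cdot)}u_x\big\|_p<\infty
\end{equation}
holds.

\subsection{Decay of the resolvent}

\begin{proposition}\label{subharmonic}
Let $q\in\cQ$ and $0<y<W_p<\tau$. Put $E=\{t\in\R:w_p(t)<y\}$ and
$$
\omega=\frac1\pi\int_E\frac{\tau-y}{t^2+(\tau-y)^2}\,dt.
$$
Then \textup{(\ref{decay})} holds for every $\gamma>W_p-(W_p-y)\,\omega$.
\end{proposition}

\begin{proof}
The set $\Omega=\{t+iy':y'>w_p(t)\}$ is open and connected. For $\zeta\in\Omega$, the point $\zeta^2$ lies in the resolvent sets of both $\Delta_{q,2}$ and $\Delta_{q,p}$. The two resolvents agree on bounded functions with compact support when $\zeta^2$ is negative. By analytic continuation they do so for all $\zeta\in\Omega$.

For $x\in M$ and $r\geq0$ let $A=\{r+1\leq d_q(x,\cdot)<r+2\}$ and
$$
\Phi(\zeta)=\e^{-i\zeta r}\,V(x)^{-1/p}\,\one_A(\Delta_{q,2}-\zeta^2)^{-1}\one_{B_q(x,1)}.
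$$
Since $A$ has finite volume, $\Phi$ is a holomorphic $L^p$-valued function on the upper half plane. Only times $t\geq r$ contribute to it in (\ref{wave}). Therefore H\"older's inequality gives, for $\im\zeta\geq y$ and any $\eps>0$,
$$
\|\Phi(\zeta)\|_p\leq\frac C{y^2}\Big(\frac{\vol A}{V(x)}\Big)^\theta\leq C_\eps\e^{(W_p+\eps)r}.
$$
Let $E_0\subset E$ be compact, and define $\omega_0$ like $\omega$, with $E_0$ in place of $E$. The $L^p$-resolvent is bounded for $\zeta$ in the compact set $E_0+iy\subset\Omega$. On this set we thus have $\|\Phi\|_p\leq C\e^{yr}$.

The function $\log\|\Phi\|_p$ is subharmonic and bounded from above on $\{\im\zeta\geq y\}$, so it is majorized by its Poisson integral. At $\zeta=i\tau$ this gives
$$
\e^{\tau r}\,V(x)^{-1/p}\|\one_Au_x\|_p\leq C\e^{\gamma'r},\qquad\gamma'=y\,\omega_0+(W_p+\eps)(1-\omega_0),
$$
with $C$ independent of $x$ and $r$. Choose $E_0$ and $\eps$ such that $\gamma'<\gamma$, and sum over $r=0,1,2,\ldots$ The contribution of $B_q(x,1)$ to (\ref{decay}) is bounded by (\ref{crude}).
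\end{proof}

\subsection{Flows}

The opposite estimate comes from flows that start near a point and spread their mass over a very large set.

\begin{definition}\label{admissible}
An \emph{admissible sequence} consists of points $x_j\in M$, positive numbers $N_j\to\infty$, smooth positive probability densities $\nu_j^\pm$, smooth vector fields $J_j$ and smooth positive functions $a_j$ such that, with a constant $c$ independent of $j$,
\begin{itemize}
\item[(i)] $\dive J_j=\nu_j^--\nu_j^+$,
\item[(ii)] $|J_j|+\nu_j^+\leq ca_j^2$, $\ |\nabla a_j|\leq ca_j$, and $a_j^2\leq c/V$ on $M$,
\item[(iii)] $\int a_j^2\leq cN_j$, $\ \int d(x_j,\cdot)\,\nu_j^+\leq cN_j$, and $\int d(x_j,\cdot)\,\nu_j^-\leq c$,
\item[(iv)] $\nu_j^+\leq c\,\e^{-N_j}/V(x_j)$.
\end{itemize}
Given such a sequence and $\tau>0$, we define for $q\in\cQ$, with $\mu=q^{n/2-1}$, the \emph{length}, the \emph{cost} and the \emph{excess}
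\begin{align*}
L_j(q)&=\int d_q(x_j,\cdot)\,\nu_j^+,\\
\mathcal E_j(q)&=\frac\tau2\int\Big(\frac{|J_j|^2}{\mu a_j^2}+q\mu a_j^2\Big)+\frac1{2\tau}\int\mu|\nabla a_j|^2,\\
D_j(q)&=\mathcal E_j(q)-\tau L_j(q).
\end{align*}
Finally, we put $L(q)=\limsup_jL_j(q)/N_j$ and $D(q)=\limsup_jD_j(q)/N_j$.
\end{definition}

By (ii) and (iii), $L(q)$ and $D(q)$ are finite.

We shall integrate by parts in the following form. Let $J$ be integrable, and let $\dive J=\nu^--\nu^+$ with probability densities $\nu^\pm$ that have finite first moments. If $\psi\in W^{1,2}_{loc}(M)$ grows at most linearly and $|J||\nabla\psi|$ is integrable, then
\begin{equation}\label{parts}
\int\psi\,(\nu^+-\nu^-)=\int\langle J,\nabla\psi\rangle.
\end{equation}
For bounded $\psi$ this is seen with cut-off functions, and the general case follows by truncating $\psi$.

\begin{proposition}\label{transport}
If \textup{(\ref{decay})} holds for some $\gamma>0$, then every admissible sequence satisfies
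$$
\frac1p-\frac12\leq\gamma L(q)+D(q).
$$
\end{proposition}

\begin{proof}
We omit the index $j$, on which no constant will depend. Put $u=u_x$ and $\psi=\log(u/a)$. Let $\chi$ be a cut-off function. Testing $(\Delta_q+\tau^2)u\geq0$ with $(\chi a)^2/u$ and completing the square, we get
$$
\int\mu\,\big|\chi a\nabla\log u-\nabla(\chi a)\big|^2\leq\int\mu|\nabla(\chi a)|^2+\tau^2\int q\mu(\chi a)^2.
$$
In the limit $\chi\to1$ this becomes
$$
\int\mu a^2|\nabla\psi|^2\leq\int\mu|\nabla a|^2+\tau^2\int q\mu a^2.
$$
It follows that
$$
\int|J||\nabla\psi|\leq\frac\tau2\int\frac{|J|^2}{\mu a^2}+\frac1{2\tau}\int\mu a^2|\nabla\psi|^2\leq\mathcal E_j(q).
$$
By (\ref{crude}) and (ii), $\psi$ grows at most linearly, and $\psi\geq\frac12\log V(x)-C(1+d(x,\cdot))$. Hence (\ref{parts}) and (iii) give
\begin{equation}\label{below}
\int\psi\,\nu^+\geq\frac12\log V(x)-\mathcal E_j(q)-C.
\end{equation}

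Now put $U=\e^{(\tau-\gamma)d_q(x,\cdot)}u$. From $\nu^+\leq ca^2$ we obtain
$$
\psi+(\tau-\gamma)d_q(x,\cdot)\leq\frac1p\log\frac{U^p}{\nu^+}+\theta\log\nu^++C.
$$
We integrate this against $\nu^+$. Jensen's inequality, (\ref{decay}) and (iv) yield
$$
\int\psi\,\nu^++(\tau-\gamma)L_j(q)\leq\frac1p\log V(x)-\theta\big(N+\log V(x)\big)+C=\frac12\log V(x)-\theta N+C.
$$
Together with (\ref{below}) this gives $\theta N_j\leq\gamma L_j(q)+D_j(q)+C$. Divide by $N_j$ and let $j\to\infty$.
\end{proof}

\begin{lemma}\label{stable}
Fix an admissible sequence, $\tau>0$, a point $o\in M$ and a compact interval $I\subset(0,\infty)$. For $q',q''\in\cQ$ with values in $I$ put
$$
e_j=|L_j(q')-L_j(q'')|+|D_j(q')-D_j(q'')|.
$$
The following holds with constants that do not depend on $q'$ and $q''$.
\begin{itemize}
\item[\textup{(a)}] $e_j\leq CN_j\|q'-q''\|_\infty$ for all $j$.
\item[\textup{(b)}] If $q'=q''$ outside $B(o,R)$, then $e_j\leq C(R)$ for all $j$.
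\item[\textup{(c)}] For every $j$ there is $R(j)$ such that $e_j\leq1$ if $q'=q''$ on $B(o,R(j))$.
\end{itemize}
In particular, $L$ and $D$ are continuous on $\cQ$ and are not affected by changing $q$ on a compact set.
\end{lemma}

\begin{proof}
By (ii) we have $|\mathcal E_j(q')-\mathcal E_j(q'')|\leq C\int|q'-q''|\,a_j^2$. Part (a) follows from (iii) and $|d_{q'}-d_{q''}|\leq C\|q'-q''\|_\infty\,d$. Part (b) follows from $a_j^2\leq c/V$ and (\ref{compact}).

If $q'=q''$ on $B(o,R)$, then $d_{q'}$ and $d_{q''}$ agree on $B(o,R/C)$, because almost minimizing paths between points of this ball stay in $B(o,R)$. Since $a_j^2$ and $d(x_j,\cdot)\nu_j^+$ are integrable, (c) follows.
\end{proof}

\subsection{Construction of the conformal factor}

\begin{proposition}\label{construction}
Let $q$ be regular with $h(q)>0$, and let $0<\eps<1/4$. For every sufficiently large $T$ there are $q'\in\cQ$ and an admissible sequence such that, for $\tau=T^{3/2}$,
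$$
|q'-q|\leq2\eps q,\qquad L(q')\leq\frac{1+\eps}{h(q)},\qquad D(q')\leq CT^{-1/2},
$$
where $C$ does not depend on $T$.
\end{proposition}

We prepare the proof with two lemmas. Choose balls $B_q(x_j,s_j)$ with $s_j\to\infty$ and with volume $\e^{(h(q)+o(1))s_j}V(x_j)$. One of the annuli
$$
A_j=\{r_j\leq d_q(x_j,\cdot)<r_j+1\},\qquad0\leq r_j\leq s_j,
$$
has at least the fraction $1/(s_j+1)$ of this volume. The definition of $h(q)$ then forces $r_j/s_j\to1$. Thus $r_j\to\infty$, and
\begin{equation}\label{annuli}
N_j:=\log\frac{\vol A_j}{V(x_j)}=\big(h(q)+o(1)\big)r_j.
\end{equation}
We omit the index $j$ for the moment. In this subsection, $C$ denotes constants that depend only on $(M,g)$, $q$ and $\eps$. Constants $C_T$ may also depend on $T$. \emph{No constant depends on $j$.}

Let $H=\Delta+T^2q$, with $T$ large enough for Lemma \ref{LY}. We define successively
$$
f_-=\e^{-H}\one_{B(x,1)},\quad u_-=H^{-1}f_-,\qquad f_+=\kappa\,\e^{-H}\Big(\frac{\one_A}{u_-}\Big),\quad u_+=H^{-1}f_+,
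$$
where $\kappa>0$ is chosen such that $\int u_-f_+=1$. Since $H$ is self-adjoint, both
$$
\nu^+=u_-f_+\qquad\text{and}\qquad\nu^-=u_+f_-
$$
are probability densities. Furthermore, we put
$$
\eta=2Tu_+u_-,\qquad S=\frac1{2T}\log\frac{u_+}{u_-},\qquad J=\eta\nabla S=u_-\nabla u_+-u_+\nabla u_-.
$$
Then $\dive J=\nu^--\nu^+$. The function $\eta$ is integrable because $u_\pm\in L^2(M)$.

\begin{lemma}\label{bridge}
The following estimates hold.
\begin{itemize}
\item[\textup{(a)}] $|\nabla S|^2\leq(1+\eps)q$, $\ |\nabla\log\eta|\leq C_T$, $\ \nu^\pm\leq C_T\eta$, and $\eta\leq C_T/V$.
\item[\textup{(b)}] $\nu^+\leq C_T/\vol A$, $\ \int d_q(x,\cdot)\,\nu^+\leq r+C_T$, and $\int d(x,\cdot)\,\nu^-\leq C_T$.
\item[\textup{(c)}] $\int\eta|\nabla S|^2\leq\int(S-S(x))\,\nu^++C_T\leq Cr+C_T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first three bounds follow from Lemma \ref{LY}, which also shows that $\log u_\pm$ are $C_T$-Lipschitz. For the last one let $y\in M$ and $v=H^{-1}\one_{B(y,1)}$. Since $v\leq C_T$, we have $u_-(y)v\leq C_Tu_-$ on $B(y,1)$. Outside this ball $Hv=0\leq Hu_-$. Testing with the positive part of $u_-(y)v-C_Tu_-\in W^{1,2}(M)$ shows that the inequality holds on all of $M$. Therefore
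$$
C_T=C_T\int u_-f_+\geq u_-(y)\int vf_+=u_-(y)\int_{B(y,1)}u_+,
$$
and the Lipschitz bound for $\log u_+$ gives $\eta(y)V(y)\leq C_T$.

(b) The kernel $k$ of $\e^{-H}$ is comparable, up to a factor $C_T$, to the heat kernel of $g$ at time $1$. We have
$$
\nu^+(y)=\kappa\int_Ak(y,z)\frac{u_-(y)}{u_-(z)}\,dz,\qquad\Big|\log\frac{u_-(y)}{u_-(z)}\Big|\leq C_T\,d(y,z).
$$
Integrating over $y$ and using the lower bound in (\ref{gauss}), we get $\kappa\vol A\leq C_T$. The two assertions on $\nu^+$ now follow from (\ref{moment}), since $d_q(x,y)\leq r+1+d_q(y,z)$ for $z\in A$. In the same way, $\int u_+f_-=1$ implies $u_+(x)V(x)\leq C_T$, and hence
$$
\int d(x,\cdot)\,\nu^-\leq u_+(x)\int d(x,\cdot)\,\e^{C_Td(x,\cdot)}f_-\leq C_Tu_+(x)V(x)\leq C_T.
$$

(c) Apply (\ref{parts}) to $\psi=S-S(x)$, and use (a) and (b).
\end{proof}

The next lemma shows that $|\nabla S|^2-q$ is of order $1/T$ in the \emph{quadratic} mean. A bound of this order for the first moment would not be sufficient for our purpose.

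\begin{lemma}\label{bochner}
If $T$ is sufficiently large, then
$$
\int\eta\,\Big(1+|\Hess S|^2+T^{-1}|\nabla\log\eta|^2+T^2\big(|\nabla S|^2-q\big)^2\Big)\leq Cr+C_T.
$$
\end{lemma}

\begin{proof}
Put $m=\int\eta$, $b=\log\eta$, and
$$
\phi_\pm=\log u_\pm,\qquad\beta_\pm=f_\pm/u_\pm,\qquad Q_\pm=|\nabla\phi_\pm|^2-T^2q.
$$
By Lemma \ref{LY}, $|\nabla\phi_\pm|\leq CT$ and $|Q_\pm|+\beta_\pm\leq C_T$. The definitions give
\begin{equation}\label{identities}
\Delta\phi_\pm=Q_\pm+\beta_\pm,\qquad\eta\nabla\phi_\pm=\tfrac12\nabla\eta\pm TJ,\qquad\eta\beta_\pm=2T\nu^\pm.
\end{equation}
Fix a sign and drop it from $\phi$, $\beta$ and $Q$. Since $\Ric\geq-K$ and $\Delta q$ is bounded, Bochner's formula yields
\begin{align*}
|\Hess\phi|^2&=-\tfrac12\Delta|\nabla\phi|^2+\langle\nabla\phi,\nabla\Delta\phi\rangle-\Ric(\nabla\phi,\nabla\phi)\\
&\leq CT^2-\tfrac12\Delta Q+\langle\nabla\phi,\nabla(Q+\beta)\rangle.
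\end{align*}
Let $Y=\frac12\eta\nabla Q\pm TQJ+\eta\beta\nabla\phi$. By (\ref{identities}),
$$
\eta\Big(-\tfrac12\Delta Q+\langle\nabla\phi,\nabla(Q+\beta)\rangle\Big)=\dive Y\pm TQ(\nu^+-\nu^-)+2T\nu^\pm\big(\Delta\phi-\langle\nabla b,\nabla\phi\rangle\big).
$$
Consequently,
$$
\eta|\Hess\phi|^2\leq CT^2\eta+\dive Y+C_T(\nu^++\nu^-),\qquad|Y|\leq C_T\,\eta\,(1+|\Hess\phi|).
$$
We multiply by the square of a cut-off function $\chi$ and integrate. The divergence term contributes at most $C_T\|\nabla\chi\|_\infty\big(m+\int\chi^2\eta|\Hess\phi|^2\big)$. It can be absorbed, and in the limit $\chi\to1$ we obtain
$$
\int\eta|\Hess\phi_\pm|^2\leq CT^2m+C_T.
$$
The same bound therefore holds for $\int\eta|\Hess b|^2$ and for $T^2\int\eta|\Hess S|^2$.

The vector field $\eta|\nabla b|^2\nabla b$ and its divergence are integrable, so the integral of the divergence vanishes. This gives $\int\eta|\nabla b|^4\leq C\int\eta|\nabla b|^2|\Hess b|$, and hence
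$$
\int\eta|\nabla b|^4\leq C\int\eta|\Hess b|^2\leq CT^2m+C_T.
$$
Adding the two equations for $\Delta\phi_\pm$ in (\ref{identities}), we find
$$
2T^2\big(|\nabla S|^2-q\big)=\Delta b-\tfrac12|\nabla b|^2-\beta_+-\beta_-.
$$
As $\int\eta\beta_\pm^2\leq C_T$, it follows that
$$
\int\eta\big(|\nabla S|^2-q\big)^2\leq CT^{-2}m+C_T.
$$
Since $T^{-1}|\nabla b|^2\leq1+T^{-2}|\nabla b|^4$, the integral in the lemma is at most $Cm+C_T$.

It remains to bound $m$. We have $1\leq C|\nabla S|^2+C(|\nabla S|^2-q)^2$ pointwise. So Lemma \ref{bridge}(c) gives $m\leq Cr+CT^{-2}m+C_T$, and $m\leq Cr+C_T$ for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
\emph{Step 1: a conformal factor for one annulus.} Put
$$
F=\max\big\{|\nabla S|^2,(1-\eps)q\big\}.
$$
By Lemma \ref{bridge}(a) we have $|F-q|\leq\eps q$ and $|\nabla F|\leq C(1+|\Hess S|)$. Moreover, $F$ differs from $|\nabla S|^2$ only where $q-|\nabla S|^2>\eps q$. Hence
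\begin{equation}\label{quadratic}
0\leq F-|\nabla S|^2\leq\frac{(|\nabla S|^2-q)^2}{\eps q}.
\end{equation}
We smooth $F$ by setting
$$
q_*=\e^{2Ks}\,\e^{-s\Delta}F.
$$
By (\ref{moment}) and the Lipschitz bounds for $q$ and $\log\eta$, we can choose $s\in(0,1]$, depending on $T$ but not on $j$, such that
$$
|q_*-q|\leq2\eps q\qquad\text{and}\qquad\e^{2Ks}\,\e^{-s\Delta}\eta\leq(1+T^{-2})\,\eta.
$$
By (\ref{BE}) we have $|\nabla q_*|\leq C_T$. The symmetry of $\e^{-s\Delta}$, together with (\ref{BE}), (\ref{quadratic}) and Lemma \ref{bochner}, gives
\begin{align}
\int\eta\big(q_*-|\nabla S|^2\big)&\leq T^{-2}\int\eta F+\int\eta\big(F-|\nabla S|^2\big)\leq CT^{-2}r+C_T,\label{one}\\
\int\eta|\nabla q_*|^2&\leq C\int\eta|\nabla F|^2\leq Cr+C_T.\label{two}
\end{align}
Again by (\ref{BE}), $|\nabla\e^{-s\Delta}S|^2\leq q_*$. So $\e^{-s\Delta}S$ is $1$-Lipschitz for $d_{q_*}$, and by (\ref{moment}) it differs from $S$ by at most $C$. Therefore $d_{q_*}(x,\cdot)\geq S-S(x)-C$, and Lemma \ref{bridge}(c) implies
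\begin{equation}\label{three}
\int d_{q_*}(x,\cdot)\,\nu^+\geq\int\eta|\nabla S|^2-C_T.
\end{equation}

\emph{Step 2: the excess.} Let $\mu_*=q_*^{n/2-1}$ and $a=(\eta/\mu_*)^{1/2}$. Lemmas \ref{bridge} and \ref{bochner} and (\ref{annuli}) show that the data $(x,N,\nu^\pm,J,a)$, for large $j$, form an admissible sequence. We have
$$
\frac{|J|^2}{\mu_*a^2}=\eta|\nabla S|^2,\qquad q_*\mu_*a^2=\eta q_*,\qquad\mu_*|\nabla a|^2\leq C\eta\big(|\nabla\log\eta|^2+|\nabla q_*|^2\big).
$$
We now restore the index and write $q_j$ for $q_*$. For $\tau=T^{3/2}$, the estimates (\ref{one}), (\ref{two}), (\ref{three}) and Lemma \ref{bochner} give
\begin{equation}\label{excess}
D_j(q_j)\leq C\Big(\frac\tau{T^2}+\frac T\tau\Big)r_j+C_T=2CT^{-1/2}r_j+C_T.
\end{equation}

\emph{Step 3: one conformal factor for infinitely many annuli.} We apply Lemma \ref{stable} with $I=[\frac12\inf q,\frac32\sup q]$. Put $R_0=0$. Given $R_{l-1}$, choose an index $j_l$, larger than the previous ones, with $C(R_{l-1}+1)\leq N_{j_l}/l$. Then choose $R_l\geq\max\{R(j_l),R_{l-1}+2\}$.

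Let $q'$ be equal to $q_{j_l}$ on $\{R_{l-1}+1\leq d(o,\cdot)\leq R_l\}$ and to $q_{j_1}$ on $B(o,1)$. Where $d(o,\cdot)=R_l+t$ with $l\geq1$ and $0\leq t\leq1$, put $q'=(1-t)q_{j_l}+tq_{j_{l+1}}$. The functions $q_j$ have a common Lipschitz constant, so $q'$ is Lipschitz. Hence $q'\in\cQ$, and $|q'-q|\leq2\eps q$.

Consider the function that equals $q'$ on $B(o,R_l)$ and $q_{j_l}$ elsewhere. We compare it with $q_{j_l}$ by Lemma \ref{stable}(b), and with $q'$ by Lemma \ref{stable}(c). This gives
$$
D_{j_l}(q')\leq D_{j_l}(q_{j_l})+N_{j_l}/l+1.
$$
For the subsequence $(j_l)$, (\ref{excess}) and (\ref{annuli}) therefore yield $D(q')\leq CT^{-1/2}$. Finally $d_{q'}\leq(1+\eps)d_q$, so Lemma \ref{bridge}(b) and (\ref{annuli}) give $L(q')\leq(1+\eps)/h(q)$.
\end{proof}

\subsection{Proof of the main result and consequences}

\begin{proof}[Proof of Theorem \ref{main}]
For $m\in\N$ let $\cU_m$ be the set of all $q\in\cQ$ for which there are a number $\tau>m+h(q)$ and an admissible sequence with
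$$
h(q)L(q)<1+\frac1m\qquad\text{and}\qquad D(q)<\frac1m.
$$
This set does not depend on $p$. It is open because $h$, $L$ and $D$ are continuous. It is dense by Proposition \ref{construction}: start from a regular $q$, note that $h(q')\leq(1-2\eps)^{-1/2}h(q)$, and choose first $\eps$ small and then $T$ large. By Baire's theorem, $\cG=\bigcap_m\cU_m$ is a dense $G_\delta$-set.

Let $q\in\cU_m$, with corresponding number $\tau=\tau_m$. By Proposition \ref{transport}, every $\gamma>0$ for which (\ref{decay}) holds satisfies
$$
\gamma\geq h(q)\,\frac{\theta-1/m}{1+1/m}\geq W_p-\frac{2h(q)}m.
$$
For $0<\delta<W_p$ we apply Proposition \ref{subharmonic} with $y=W_p-\delta$, and conclude that $\delta\omega\leq2h(q)/m$. Since $\tau>2y$, the Poisson kernel in the definition of $\omega$ is at least $1/(4\pi\tau)$ on $[0,\tau]$. Thus
\begin{equation}\label{density}
\frac1{\tau_m}\Big|\big\{t\in[0,\tau_m]:w_p(t)<W_p-\delta\big\}\Big|\leq\frac{8\pi h(q)}{m\,\delta}.
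\end{equation}

If $q\in\cG$, this holds for all $m$ and $\delta$, and $\tau_m\to\infty$. Because $0\leq w_p\leq W_p$, the mean of $w_p$ over $[0,\tau_m]$ converges to $W_p$. This proves the formula in (a).

The functions $h$, $L$ and $D$ are continuous and insensitive to changes of $q$ on compact sets. Hence $\cG$ contains, together with $q$, every $q'\in\cQ$ for which $q'-q$ vanishes at infinity. By a partition of unity, there are smooth functions $q'$ of this kind arbitrarily close to $q$. This completes the proof of (a).

For (b) take $m>16\pi/\theta$ and $\delta=W_p/2$. For every $q\in\cU_m$ the right hand side of (\ref{density}) is then less than one. So there is $t>0$ with $w_p(t)>0$, and $(t+iw_p(t))^2$ is a non-real point of $\sigma(\Delta_{q,p})$.
\end{proof}

\begin{corollary}[Converse to Sturm's theorem]\label{converse}
Let $(M,g)$ be as in Theorem \ref{main} and let $p\in[1,\infty)$, $p\neq2$. The following are equivalent.
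\begin{itemize}
\item[\textup{(i)}] The volume of $M$ grows uniformly subexponentially.
\item[\textup{(ii)}] $\sigma(\Delta_{q,p})=\sigma(\Delta_{q,2})$ for all $q\in\cQ$.
\item[\textup{(iii)}] There is $\eps>0$ such that $\sigma(\Delta_{q,p})\subset\R$ for all smooth $q\in\cQ$ with $\|q-1\|_\infty<\eps$.
\end{itemize}
\end{corollary}

\begin{proof}
The implication from (i) to (ii) is Sturm's theorem \cite{Sturm}, applied to the uniformly elliptic operator $\Delta_q$. Clearly (ii) implies (iii). By Theorem \ref{main}(a), (iii) implies $h(q)=0$ for some $q$, which is (i).
\end{proof}

So far we have only located the edge of the spectrum. Varying $p$, as in \cite{Weber}, also gives information on the interior of the parabolic region.

\begin{corollary}\label{filling}
Assume in addition that $h>0$, and that $\vol M<\infty$ or $\inf V>0$. Let $q\in\cG$, $p\in(1,\infty)\setminus\{2\}$ and $\delta>0$. Consider the set of all $t>0$ such that every point of the segment $t+i[-W_p,W_p]$ has distance at most $\delta$ from $\{\zeta:\zeta^2\in\sigma(\Delta_{q,p})\}$. This set has upper density one.
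\end{corollary}

\begin{proof}
We may assume $p<2$. For $p\leq p_1\leq2$ we have $\sigma(\Delta_{q,p_1})\subset\sigma(\Delta_{q,p})$. For finite volume this is \cite[Proposition 3.3]{Weber} together with duality. If $\inf V>0$, then $\e^{-t\Delta_q}$ maps $L^1$ to $L^\infty$ by (\ref{gauss}), and the argument of \cite[Proposition 2.1]{HV} applies. Neither proof uses smoothness of the metric.

Choose finitely many exponents $p_l\in[p,2)$ such that every point of $[0,W_p]$ lies within $\delta/2$ of some $W_{p_l}$. The numbers $\tau_m$ in (\ref{density}) do not depend on the exponent. So for all $t\in[0,\tau_m]$ outside a set of measure $o(\tau_m)$, every $w_{p_l}(t)$ is positive and lies within $\delta/2$ of $W_{p_l}$. For these $t$ the points $(t\pm iw_{p_l}(t))^2$ belong to $\sigma(\Delta_{q,p})$, and the claim follows.
\end{proof}

\begin{remark}
Our change of the metric is small only in the uniform norm, and it does not respect isometries of $M$. We do not know whether Corollary \ref{converse} remains true if all derivatives of $q$ are required to be small in (iii).
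\end{remark}

\section{Manifolds with large volume growth}\label{large}

In this section the metric is not changed, that is, $q=1$.

\subsection{$\boldsymbol{L^p}$-Spectrum and curvature}

For a symmetric space $X$ of non-compact type, $\rho$ denotes half the sum of the positive roots, counted with multiplicities.

\begin{theorem}\label{fixed}
Assume one of the following.
\begin{itemize}
\item[\textup{(i)}] $M$ is complete with $\Ric\geq-(n-1)$, and $\rho_0=(n-1)/2$.
\item[\textup{(ii)}] $M=\Gamma\backslash X$, where $X$ is a symmetric space of non-compact type and $\Gamma$ is any discrete torsion-free group of isometries, and $\rho_0=\|\rho\|$.
\end{itemize}
Then we have for $1\leq p<2$
$$
\frac hp-\rho_0\ \leq\ \limsup_{t\to\infty}w_p(t)\ \leq\ \frac hp-\frac h2.
$$
In particular, $\sigma(\Delta_p)\setminus\R$ is unbounded if $p<h/\rho_0$. If $h=2\rho_0$, then $\frac1R\int_0^Rw_p(t)\,dt$ converges to $W_p$ as $R\to\infty$.
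\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{upper}. In both cases $h\leq2\rho_0$. Let $\tau>0$ and $s>\rho_0+\sqrt{\rho_0^2+\tau^2}$. We claim that
\begin{equation}\label{sharp}
u_x\geq C^{-1}\e^{-s\,d(x,\cdot)}
\end{equation}
with $C$ independent of $x$.

In case (i), write $d=d(x,\cdot)$. The Laplacian comparison theorem gives, in the weak sense,
$$
(\Delta+\tau^2)\,\e^{-sd}\leq\big(\tau^2-s^2+2\rho_0s\coth d\big)\e^{-sd}.
$$
The right hand side is negative for $d\geq R_0$, where $R_0$ does not depend on $x$. On $B(x,R_0+1)$ the claim follows from (\ref{crude}), and on the complement it follows from the maximum principle.

In case (ii), the lift of $u_x$ to $X$ dominates $(\Delta_X+\tau^2)^{-1}\one_{B(\tilde x,1)}$ for every lift $\tilde x$ of $x$. By the Green function estimates of Anker and Ji \cite[Theorem 4.2.2]{AJ}, the kernel of $(\Delta_X+\tau^2)^{-1}$ is at least $C^{-1}\e^{-sd}$. So (\ref{sharp}) holds in this case too.

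Suppose that (\ref{decay}) holds for some $\gamma>0$. By (\ref{sharp}), $\vol B(x,r)\leq C\e^{p(s+\gamma-\tau)r}V(x)$ for all $x$ and $r$. Hence $h/p\leq s+\gamma-\tau$. Letting $s$ decrease to $\rho_0+\sqrt{\rho_0^2+\tau^2}$, we obtain
$$
\gamma\geq\frac hp-\rho_0-\frac{\rho_0^2}{2\tau}.
$$
For $0<y<W_p<\tau$, Proposition \ref{subharmonic} therefore gives
\begin{equation}\label{omega}
W_p-(W_p-y)\,\omega\geq\frac hp-\rho_0-\frac{\rho_0^2}{2\tau}.
\end{equation}
Assume that $\limsup w_p(t)<y<h/p-\rho_0$ for some $y$. Then $0<y<W_p$, and the set $E$ has bounded complement. So $\omega\to1$ as $\tau\to\infty$, which contradicts (\ref{omega}). This proves the lower bound.

If $h=2\rho_0$, then $h/p-\rho_0=W_p$, and (\ref{omega}) shows that $\omega\to0$ as $\tau\to\infty$ for every $y\in(0,W_p)$. The last assertion follows as in the derivation of (\ref{density}).
\end{proof}

\subsection{The group Sol}\label{sol}

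The unimodular solvable Lie group Sol is $\R^3$ with the left invariant metric
$$
\e^{2z}dx^2+\e^{-2z}dy^2+dz^2.
$$
Its Ricci tensor has eigenvalues $0,0,-2$, so case (i) of Theorem \ref{fixed} applies with $\rho_0=1$. The volume form is $dx\,dy\,dz$.

Consider a path of length $r$ from the origin along which $z$ has range $[-a,b]$. Then $a+b\leq r$, and the endpoint satisfies $|x|\leq r\e^a$ and $|y|\leq r\e^b$. Hence balls of radius $r\geq1$ have volume at most $Cr^4\e^r$. On the other hand, the box $|x|\leq1$, $|y|\leq\e^r$, $|z-r|\leq1$ lies within distance $r+3$ of the origin. Thus $h=1=\rho_0$.

The group Sol is amenable, and its $L^1$-algebra is symmetric by the work of Leptin and Poguntke \cite{LP}. On such a group, the spectrum of convolution with an integrable function is the same on all $L^p$-spaces \cite{Barnes}. Applied to the kernel of $(1+\Delta)^{-1}$, this shows that $\sigma(\Delta_p)$ is independent of $p$; see also \cite{Hebisch}.

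Therefore the conformal factor cannot be omitted from Theorem \ref{main} and Corollary \ref{converse}. The example also shows that the condition $h>(n-1)/2$, which by Theorem \ref{fixed} forces a non-real $L^1$-spectrum, cannot be weakened to $h\geq(n-1)/2$ in dimension three.

\end{document}
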